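\documentclass[reqno,11pt]{amsart}
\DeclareMathOperator*{\esssup}{\mathrm{ess\,sup}}

\usepackage{amsmath,amssymb}
\usepackage{dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathds{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\EE}{\mathds{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Pexp}{\mathcal{P}_{\rm exp}(\Gamma)}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title[Optimal Bounds for a Continuum Kawasaki Model]{Optimal Bounds for the Evolution of States of a Continuum Kawasaki Model with Repulsion}
\author{Claude}
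\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider infinitely many particles in $\R^d$ that jump with an
integrable kernel $a$ and repel each other, possibly through hard
cores. The type of a sub-Poissonian state of this system was known to
grow at most exponentially in time. We show that it grows at most by a
factor $g(t)$, which depends on $a$ only and is always subexponential.
For regular kernels, $g(t)\sim c_a t^{d+1}$ with an explicit $c_a$. Among
the bounds valid for all potentials, this one is the best possible: for
each $t$ if $a$ is radially nonincreasing, and asymptotically, with the
same constant $c_a$, if $a$ is regular. We also show that the type can be
unbounded for a fixed potential and a Poisson initial state.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Posing}

In the continuum Kawasaki model, point particles hop in $\R^d$, and a
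jump is suppressed if its target is repelled by the particles present.
Away from equilibrium, the model is studied in the class of
\emph{sub-Poissonian} states $\mu$. These are the states whose correlation
functions obey Ruelle's bound $k^{(n)}_\mu\leq\varkappa^n$. The least such
$\varkappa$ is called the \emph{type} of $\mu$ and is denoted by
$\varkappa(\mu)$.

Berns, Kondratiev, Kozitsky and Kutoviy \cite{BKKK} constructed the
evolution $\mu_0\mapsto\mu_t$ in this class on a bounded time interval.
For bounded integrable potentials, Bara\'nska and Kozitsky \cite{BK}
continued it to all $t>0$ and proved that
\begin{equation}\label{old}
\varkappa(\mu_t)\leq e^{\alpha t}\varkappa(\mu_0),
\end{equation}
where $\alpha$ is the jump rate of a free particle. On the basis of this
evolution, Kozitsky and R\"ockner \cite{KR} built a Markov process. We
are not aware of any improvement of (\ref{old}).

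There are reasons to expect much more than (\ref{old}). Free jumps do
not increase the type, and the Gibbs states, which are sub-Poissonian,
are reversible for the dynamics, cf. \cite{KLR,BKKK}. It is thus natural
to ask whether the type stays bounded and, if it does not, what the
correct factor in (\ref{old}) is. In this work, we answer the first
question in the negative. We then find the correct factor, exactly or
asymptotically, for wide classes of jump kernels.

\subsection{Presenting the result}

The model is given by the generator
\begin{equation}\label{LF}
(LF)(\gamma)=\sum_{x\in\gamma}\int_{\R^d}a(x-y)e^{-E(y,\gamma)}
[F(\gamma\setminus x\cup y)-F(\gamma)]dy,
\end{equation}
where $E(y,\gamma)=\sum_{x'\in\gamma}\phi(y-x')$ and $\phi\geq0$. As in
\cite{BKKK,BK}, the latter sum includes the jumping particle. We replace
(\ref{old}) by
\[
\varkappa(\mu_t)\leq g(t)\varkappa(\mu_0),
\]
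where $g$ is found from a nonlinear equation involving only $a$, see
Theorem \ref{1tm}. For every integrable $a$, one has $g(t)=e^{o(t)}$. Under
mild regularity conditions, $g(t)\sim c_at^{d+1}$. Theorem \ref{2tm}
establishes the optimality of these statements. For instance, if $d=1$
and $a$ is uniform on $[-1,1]$, then the best factor in (\ref{old}) is
precisely
\begin{equation}\label{example}
1+\alpha t+\alpha^2t^2/8 .
\end{equation}
Theorem \ref{3tm} provides fixed potentials for which the type of an
initially Poisson state grows at least linearly.

The upper bound rests on the observation that repulsion can only reject
jumps proposed by the free dynamics. Hence, it cannot concentrate
particles better than a controller who accepts or rejects each proposal.
Such a controller can collect the particles from a volume of order $t^d$
and then drop them into a tiny hole, which gains one more factor $t$. The
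main work is to show that a translation invariant pair repulsion can
imitate the controller.

Bounding densities by means of a worst-case control is a known idea for
diffusions with bounded drift, see Qian and Zheng \cite{QZ} and Ba\~nos and
Kr\"uhner \cite{BaK}. The mechanism of Subsection \ref{SSr} is a version of
the Brownian ratchet \cite{POO}. The use of a scale of Banach spaces and
of finite approximating systems is taken from \cite{BKKK,BK}.

\section{Preliminaries and the Model}

We write $B_r(y)$ for the open ball, $B_r=B_r(0)$, and $\|\cdot\|_1$ for the
norm of $L^1=L^1(\R^d)$. By $|\cdot|$ we denote volume or cardinality. The
value of a positive constant $c$ may change from line to line.

\subsection{Configuration spaces}

Let $\Gamma$ be the space of locally finite subsets of $\R^d$, with the
Borel $\sigma$-field of the vague topology. Let $\Gamma_0$ consist of the
finite ones. A function $G$ on $\Gamma_0$ is a sequence of symmetric
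functions $G^{(n)}$ on $(\R^d)^n$, and the Lebesgue-Poisson measure $\lambda$
is given by $\int Gd\lambda=\sum_{n\geq0}\frac1{n!}\int G^{(n)}dx_1\cdots dx_n$.
We write $G\in B_{\rm bs}$ if $G$ is bounded and measurable, the $G^{(n)}$
have bounded supports, and only finitely many of them are nonzero. Set
\[
(\mathsf KG)(\gamma)=\sum_{\eta\subset\gamma,\ \eta\in\Gamma_0}G(\eta),\quad
\pair Gk=\int_{\Gamma_0}Gk\,d\lambda,\quad e(f;\eta)=\prod_{x\in\eta}f(x).
\]

\subsection{Correlation functions}

A state is a probability measure $\mu$ on $\Gamma$. Its correlation
function $k_\mu$ is defined by $\int\mathsf KG\,d\mu=\pair G{k_\mu}$,
$G\in B_{\rm bs}$. The type $\varkappa(\mu)$ is the least $C$ such that
$k_\mu(\eta)\leq C^{|\eta|}$ for $\lambda$-almost all $\eta$, and $\Pexp$ is
the set of states of finite type. The homogeneous Poisson state $\pi_C$
of density $C$ has type $C$. For a bounded Borel set $H$ and
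$N_H=|\gamma\cap H|$, one has
\begin{equation}\label{fact}
\int_\Gamma N_H(N_H-1)\cdots(N_H-n+1)d\mu=\int_{H^n}k_\mu^{(n)}
\leq(\varkappa(\mu)|H|)^n.
\end{equation}
The next fact comes from \cite[Theorems 6.1, 6.2 and Remark 6.3]{KK}.

\begin{proposition}\label{Kpn}
Suppose that $k(\emptyset)=1$, that $0\leq k(\eta)\leq C^{|\eta|}$ for some
$C$, and that $\pair Gk\geq0$ whenever $G\in B_{\rm bs}$ and
$\mathsf KG\geq0$. Then $k=k_\mu$ for exactly one $\mu\in\Pexp$.
\end{proposition}

\subsection{The model}

Throughout the paper, $a:\R^d\to[0,\infty)$ and $\phi:\R^d\to[0,\infty]$ are
even Borel functions such that
\begin{equation}\label{ass}
0<\alpha:=\int a(x)dx<\infty,\qquad c_\phi:=\int(1-e^{-\phi(x)})dx<\infty.
\end{equation}
Thus, $\phi$ may be unbounded or have a hard core. With
$\tau_y=e^{-\phi(y-\cdot)}$, the counterpart of (\ref{LF}) acting on
correlation functions is, cf. \cite{BKKK,BK},
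\begin{align}\label{LD}
(L^\Delta k)(\eta)&=\sum_{y\in\eta}\int a(x-y)(P_yk)(\eta\setminus y\cup x)dx
-\sum_{x\in\eta}\int a(x-y)(P_yk)(\eta)dy,\\
(P_yk)(\eta)&=e(\tau_y;\eta)\int_{\Gamma_0}k(\eta\cup\xi)e(\tau_y-1;\xi)
\lambda(d\xi).\nonumber
\end{align}
Let $\cK_\vartheta$ be the Banach space with norm
$\|k\|_\vartheta=\esssup_\eta|k(\eta)|e^{-\vartheta|\eta|}$. Since
$|(P_yk)(\eta)|\leq\|k\|_\vartheta\exp(\vartheta|\eta|+c_\phi e^\vartheta)$, we have
\begin{equation}\label{Ov}
\|L^\Delta k\|_{\vartheta'}\leq\frac{2\alpha\exp(c_\phi e^\vartheta)}
{e(\vartheta'-\vartheta)}\|k\|_\vartheta,\qquad\vartheta<\vartheta'.
\end{equation}
We will also use that, for each $R>0$,
\begin{equation}\label{irr}
\inf_{B_R}a^{*n}>0\quad\text{for some }n.
\end{equation}
Indeed, the convolution square of $\min\{a,1\}$ is continuous, and it is
positive at the origin because $a$ is even.

\section{The result}

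The evolution of states is obtained from the problem
\begin{equation}\label{CP}
\frac d{dt}k_t=L^\Delta k_t,\qquad k_0=k_{\mu_0}.
\end{equation}
\begin{definition}
A global solution of (\ref{CP}) is a map $t\mapsto k_t$, $t\geq0$, which
satisfies (\ref{CP}) and on each bounded interval is continuously
differentiable in some $\cK_\vartheta$.
\end{definition}
To define the growth factor, we introduce the operator
\[
(\cH f)(x)=\int a(z)\big(f(x+z)-f(x)\big)_+dz.
\]
It is Lipschitz continuous in $L^1$. Hence, the problem
\begin{equation}\label{h}
\dot h_t=a+\cH h_t,\qquad h_0=0,
\end{equation}
has a unique solution $h\in C^1([0,\infty);L^1)$, and $h_t\geq0$. We set
\[
g(t)=1+\|h_t\|_1.
\]
We call $a$ \emph{regular} if
\begin{equation}\label{reg}
\int|z|a(z)dz<\infty,\qquad\sum_{j\in\mathds Z^d}\ \esssup_{j+[0,1]^d}a<\infty.
\end{equation}
For such $a$, let $Z$ be the convex body (a zonoid) with support function
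$\chi(p)=\int(p\cdot z)_+a(z)dz$. Its volume is, see \cite{V} or
\cite[Section 5.3]{S},
\begin{equation}\label{Z}
|Z|=\frac1{d!}\int_{(\R^d)^d}|\det(z_1,\dots,z_d)|\prod_{i=1}^da(z_i)dz_i.
\end{equation}
Finally, put $c_a=\|a\|_\infty|Z|/(d+1)$.

\begin{theorem}\label{1tm}
Let (\ref{ass}) hold and $\mu_0\in\Pexp$. Then (\ref{CP}) has a unique global
solution. Each $k_t$ is the correlation function of a unique
$\mu_t\in\Pexp$, and
\begin{equation}\label{main}
0\leq k_t(\eta)\leq\big[\varkappa(\mu_0)g(t)\big]^{|\eta|}
\quad\text{for $\lambda$-almost all }\eta.
\end{equation}
One has $g(t)<e^{\alpha t}$ for all $t>0$, and $\log g(t)=o(t)$ as
$t\to\infty$. If $a$ is regular, then $g(t)\leq(c_a+o(1))t^{d+1}$.
\end{theorem}

To measure the sharpness of (\ref{main}), for a given $a$ we define
\[
\omega(t,C)=\frac1C\sup\varkappa(\mu_t),\qquad\omega(t)=\sup_{C>0}\omega(t,C).
\]
The first supremum is over all $\mu_0$ with $\varkappa(\mu_0)\leq C$ and all
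\emph{bounded compactly supported} $\phi$. Such potentials satisfy the
assumptions of \cite{BK}. Thus, no factor smaller than $\omega(t)$ can
replace $e^{\alpha t}$ in (\ref{old}), and $\omega(t)\leq g(t)$ by (\ref{main}).

\begin{theorem}\label{2tm}
The following statements hold.
\begin{itemize}
\item[(a)] If $a(x)$ is a nonincreasing function of $|x|$, then
$\omega(t)=g(t)$ for all $t\geq0$.
\item[(b)] If $a$ is regular, then $\omega(t)\sim g(t)\sim c_at^{d+1}$ as
$t\to\infty$.
\item[(c)] For every $a$ and $p>0$, $\omega(t)=O(t^p)$ if and only if
$g(t)=O(t^p)$.
\item[(d)] For every $a$, there exist $c,t_0>0$ such that
$\omega(t,C)\geq ct^{d+1}(\log t)^{-d}$ for all $t\geq t_0$ and all $C>0$.
\item[(e)] For every continuous $F\geq1$ with $\log F(t)=o(t)$, there exists
$a$ such that $\limsup_{t\to\infty}\omega(t)/F(t)=\infty$.
\end{itemize}
\end{theorem}

By (d), the exponent $d+1$ is attained at every prescribed initial type.
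By (e), the rate $e^{o(t)}$ cannot be improved for general kernels. The
potentials used to prove Theorem \ref{2tm} depend on $t$. The next
statement deals with a single system.

\begin{theorem}\label{3tm}
Let $\phi$ be continuous, zero for $|x|\leq b$ and positive for $|x|>b$,
where $b>0$. Let $\bar\phi(x):=\sup_{|y|\leq1}\phi(x+y)$ be integrable. Then,
for every $a$, $C>0$ and $\mu_0=\pi_C$,
\[
\varkappa(\mu_t)\geq C\Big(1+t\int_{B_b}a(z)dz\Big),\qquad t\geq0.
\]
\end{theorem}

\begin{remark}
Some questions remain open. For a regular $a$, the fastest growth possible
for a \emph{fixed} pair $(\phi,\mu_0)$ lies between $t$ and $t^{d+1}$, and we do
not determine it. We do not decide whether the logarithm in (d) can be
removed. Outside case (a), we do not claim that $\omega(t)=g(t)$ for finite $t$.
\end{remark}

\section{The Proof of Theorem \ref{1tm}}

The proof has four steps: (a) constructing supersolutions by means of $h$;
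(b) using them to get (\ref{main}) for finite systems; (c) passing to
infinite systems; (d) estimating $g$.

\subsection{An auxiliary evolution}

The operator $\cH$ is subadditive and positively homogeneous, and so is
\[
(\cM f)(x):=\alpha f(x)+(\cH f)(x)=\int a(z)\max\{f(x),f(x+z)\}dz.
\]
In addition, $\cM$ preserves order, and $\|\cM f\|_1\leq2\alpha\|f\|_1$. Note that
(\ref{h}) is equivalent to
\begin{equation}\label{hint}
h_t=\int_0^te^{-\alpha(t-s)}(a+\cM h_s)ds.
\end{equation}

\begin{lemma}\label{complm}
Let $b\in L^1$ and $f,\bar f\in C^1([0,\infty);L^1)$ satisfy
$\partial_tf\leq b+\cH f$, $\partial_t\bar f\geq b+\cH\bar f$ and
$f_0\leq\bar f_0$. Then $f_t\leq\bar f_t$ for all $t$.
\end{lemma}
\begin{proof}
For $D=(f-\bar f)_+$, we have $\cM f-\cM\bar f\leq\cM D$. Therefore,
$e^{\alpha t}D_t\leq\int_0^te^{\alpha s}\cM D_sds$, and $D=0$ by Gronwall's
inequality.
\end{proof}

\begin{lemma}\label{Vlm}
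For $0\leq f\in L^1$, set $V_tf=f+h_t*f$. Then
\[
\|V_tf\|_1=g(t)\|f\|_1,\qquad\cH V_tf\leq\partial_tV_tf.
\]
If $f$ is bounded, the inequality holds at every point.
\end{lemma}
\begin{proof}
The equality is clear. Next, $\cH f\leq a*f$ and
$\cH(h_t*f)\leq(\cH h_t)*f$, since $f\geq0$. The sum of the right-hand sides
is $\dot h_t*f$.
\end{proof}

For a Borel function $w:\R^d\times\R^d\to[0,1]$, we set
\[
(A_wf)(x)=\int a(y-x)w(x,y)[f(y)-f(x)]dy.
\]
It generates the walk that accepts a jump from $x$ to $y$ with
probability $w(x,y)$, and its norm in $L^1$ is at most $2\alpha$. As
$A_wf\leq\cH f$, the two lemmas give
\begin{equation}\label{Aw}
\|e^{tA_w}f\|_1\leq g(t)\|f\|_1,\qquad 0\leq f\in L^1.
\end{equation}

\subsection{Finite systems}\label{SSf}

Let $\mu_0\in\Pexp$ be carried by the configurations contained in a bounded
set. Then $|\gamma|$ has finite moments of all orders. The Markov process
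$\gamma_t$ generated by $L$ is constructed as follows. Each particle gets an
independent Poisson process of \emph{proposals}
$(s,z,v)\in(0,\infty)\times\R^d\times(0,1)$ with intensity $ds\,a(z)dz\,dv$. At
time $s$, the particle located at $x$ moves to $y=x+z$ if and only if its
\emph{mark} $v$ is less than $e^{-E(y,\gamma_{s-})}$.

Let $\Sigma_t$ be the set of all sums of subfamilies, including the empty
one, of the vectors $z$ proposed to a given particle up to time $t$. If
the particle starts at $x$, then all its positions and proposed targets up
to time $t$ lie in the finite set $x+\Sigma_t$.

\begin{lemma}\label{finlm}
The law of $\gamma_t$ has a correlation function $k_t$, which satisfies
(\ref{main}) and is a global solution of (\ref{CP}).
\end{lemma}
\begin{proof}
Fix $t$ and bounded nonnegative $f_1,\dots,f_n\in L^1$. For $s\leq t$, put
\[
F_s(\gamma)=\sum_{(x_1,\dots,x_n)}\prod_{i=1}^n(V_{t-s}f_i)(x_i),
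\]
the sum being over the ordered $n$-tuples of distinct points of $\gamma$.
Since $0\leq e^{-E}\leq1$,
\[
(LF_s)(\gamma)\leq\sum_{(x_1,\dots,x_n)}\sum_{i=1}^n(\cH V_{t-s}f_i)(x_i)
\prod_{j\neq i}(V_{t-s}f_j)(x_j)\leq-\partial_sF_s(\gamma)
\]
by Lemma \ref{Vlm}. Dynkin's formula then yields
\[
\EE F_t(\gamma_t)\leq\EE F_0(\gamma_0)\leq
[\varkappa(\mu_0)g(t)]^n\prod_{i=1}^n\|f_i\|_1.
\]
Taking indicators for the $f_i$, we see that $k_t$ exists and obeys (\ref{main}).

For $G\in B_{\rm bs}$, we have
\[
(L\mathsf KG)(\gamma)=\sum_{\eta\subset\gamma}\sum_{x\in\eta}\int a(x-y)
e^{-E(y,\gamma)}[G(\eta\setminus x\cup y)-G(\eta)]dy.
\]
Insert here
$e^{-E(y,\gamma)}=e(\tau_y;\eta)\sum_{\xi\subset\gamma\setminus\eta}e(\tau_y-1;\xi)$
and take the expectation. All the integrals converge absolutely by
(\ref{main}), and we get
\begin{equation}\label{weak}
\pair G{k_t}=\pair G{k_0}+\int_0^t\pair G{L^\Delta k_s}ds.
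\end{equation}
By (\ref{main}), (\ref{Ov}) and (\ref{weak}), on a bounded interval $k_t$ is
Lipschitz continuous in some $\cK_\vartheta$. Then $L^\Delta k_t$ is continuous
in $\cK_{\vartheta+1}$, and (\ref{weak}) means that (\ref{CP}) holds in that space.
\end{proof}

\subsection{The global solution}\label{SSg}

Set $T=(2\alpha)^{-1}\exp(-c_\phi e^{\vartheta+1})$. Applying (\ref{Ov}) on $n$ equal
parts of $[\vartheta,\vartheta+1]$, we get
$\|(L^\Delta)^nk\|_{\vartheta+1}\leq n!\,T^{-n}\|k\|_\vartheta$. Suppose that a
solution is bounded in $\cK_\vartheta$ on some interval. Iterating the integral
form of (\ref{CP}), we obtain on this interval
\begin{equation}\label{series}
k_{s+t}=\sum_{n\geq0}\frac{t^n}{n!}(L^\Delta)^nk_s,\qquad0\leq t\leq T/2,
\end{equation}
where the $n$-th term and the $n$-th remainder are $O(2^{-n})$ in
$\cK_{\vartheta+1}$. This proves uniqueness.

Now let $\mu_0\in\Pexp$ be arbitrary. Let $k^m_t$ be the solution given by
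Lemma \ref{finlm} for the initial configuration $\gamma\cap B_m$. Then
$k_0^m(\eta)=k_{\mu_0}(\eta)\one_{\{\eta\subset B_m\}}$, and all the $k_t^m$ satisfy
(\ref{main}). So, on a given bounded interval, (\ref{series}) holds for all $m$
with the same $T$. By dominated convergence in (\ref{LD}), $L^\Delta$ preserves
the almost everywhere convergence of sequences bounded in a space
$\cK_\vartheta$. Hence, so does the series in (\ref{series}). Proceeding in steps of
length $T/2$, we conclude that, for each $t$,
\begin{equation}\label{lim}
k_t:=\lim_{m\to\infty}k_t^m\quad\text{exists almost everywhere.}
\end{equation}
The limit inherits (\ref{main}), (\ref{weak}) and the hypotheses of Proposition
\ref{Kpn}. Thus, $k_t$ is the correlation function of a unique $\mu_t\in\Pexp$.
It solves (\ref{CP}) by the last argument in the proof of Lemma \ref{finlm}.

\subsection{The growth of $g$}

By (\ref{hint}) and $\cM h_s\geq a*h_s$, we have $h_t\geq e^{-\alpha t}t^na^{*n}/n!$
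for all $n\geq1$. In view of (\ref{irr}), $h_t>0$ almost everywhere for $t>0$.
Therefore,
\[
g'(t)=\alpha+\alpha\|h_t\|_1-\iint a(z)\min\{h_t(x),h_t(x+z)\}dzdx<\alpha g(t),
\]
which gives $g(t)<e^{\alpha t}$.

For the long-time estimates, we let the controller know all the proposals
in advance. For $0\leq f\in L^1$, set
\begin{equation}\label{W}
W_sf=\EE f^*_s,\qquad f_s^*(x)=\max_{y\in\Sigma_s}f(x+y).
\end{equation}
Conditioning on the number of proposals gives
$W_sf=e^{-\alpha s}\sum_ns^nf_n/n!$ with $\|f_n\|_1\leq(2\alpha)^n\|f\|_1$. One more
proposal $z$ turns $f_s^*(x)$ into $\max\{f_s^*(x),f_s^*(x+z)\}$. Hence, by
Jensen's inequality,
\[
\partial_sW_sf=\EE\,\cH f_s^*\geq\cH W_sf.
\]
Let $a=a'+a''$ with $a',a''\geq0$. Then $b_s=W_sa'+V_sa''$ satisfies $b_0=a$ and
$\partial_sb_s\geq\cH b_s$. It follows that $b_t\geq a+\cH\int_0^tb_sds$, and
Lemma \ref{complm} yields $h_t\leq\int_0^tb_sds$. Thus,
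\begin{equation}\label{gW}
g(t)\leq1+\int_0^t\|W_sa'\|_1ds+\|a''\|_1\int_0^tg(s)ds.
\end{equation}

Take $a'=\min\{a,K\}\one_{B_K}$, with $K$ so large that $\|a''\|_1\leq\epsilon$. Let
$N'$ and $N''$ count the proposals up to time $s$ with $|z|<K$ and $|z|\geq K$,
respectively. They are independent Poisson variables with means at most
$\alpha s$ and $\epsilon s$. The set $B_K-\Sigma_s$ is covered by $2^{N''}$ balls of
radius $K(1+N')$, whence
\[
\|W_sa'\|_1\leq K\,\EE|B_K-\Sigma_s|\leq c\,e^{\epsilon s}(1+s)^d.
\]
By (\ref{gW}) and Gronwall's inequality, $g(t)\leq c(1+t)^{d+1}e^{2\epsilon t}$.
Since $\epsilon>0$ is arbitrary, $\log g(t)=o(t)$.

Finally, let $a$ be regular. For a cube $Q$, the set $Q-\Sigma_s$ lies in the
Minkowski sum of $Q$ and the segments $[0,-z]$ over all proposed $z$. This sum
is a zonotope. Its volume is the sum of $|\det|$ over all $d$-element subsets
of its generators, see \cite[Section 5.3]{S}. So its expected volume is a
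polynomial in $s$ with finite coefficients and leading term $|Z|s^d$, see
(\ref{Z}). Therefore,
\[
\limsup_{s\to\infty}s^{-d}\|W_s\one_Q\|_1\leq|Z|.
\]
By (\ref{reg}), $a\leq\|a\|_\infty\one_Q+\sum_ja_j\one_{j+[0,1]^d}$ almost everywhere,
with a large cube $Q$ and $\sum_ja_j\leq\epsilon$. The operator $W_s$ is monotone,
countably subadditive and translation invariant. Hence,
$\limsup s^{-d}\|W_sa\|_1\leq\|a\|_\infty|Z|$. Now (\ref{gW}) with $a''=0$ gives
$g(t)\leq(c_a+o(1))t^{d+1}$, which completes the proof of Theorem \ref{1tm}.
\hfill$\square$

\section{The Proof of Theorem \ref{2tm}}

We first show that the model can imitate systems of several species. Then
we use the extra species to force two kinds of behavior on the remaining
particles. The first one, a ratchet, yields (a), (b), (c) and (e). The
second one, closing parts of the space at prescribed times, yields (d).

\subsection{Guarded systems}

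Fix $R>0$ such that $a_R:=a\one_{B_R}$ is nonzero in $L^1$. A \emph{guarded
system} consists of \emph{walkers}, living in a Borel set $D^0\subset B_{R/2}$,
and of \emph{guards} $i=1,\dots,N$, living in bounded Borel sets $D^i$. All of
them receive proposals as in Subsection \ref{SSf}. A proposal is rejected if
$|z|\geq R$ or if it leads out of the particle's set.

The other proposals are decided by means of Borel functions
$\psi_i:\R^d\to[0,\infty]$. A walker moves to $x$ if
$v<\exp(-\sum_i\psi_i(x-y_i))$, where $y_i$ is the position of guard $i$. Guard
$i$ moves to $y$ if $v<\exp(-\sum_x\psi_i(x-y))$, the sum being over the walkers.
Initially, the guards have bounded probability densities and are independent
of each other and of the walkers.

\begin{lemma}\label{emblm}
Let the initial state of the walkers be of type at most $C$. Then the
expected number of walkers in a closed cube $H$ at time $t$ is at most
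$C\omega(t,C)|H|$.
\end{lemma}
\begin{proof}
Give label $0$ to all the walkers. Add two particles with labels $N+1$ and
$N+2$, placed independently and uniformly in a small ball $B_\rho$. Let $\zeta$ be
the position of the former, and shift the walkers and guards by $\zeta$. Let a
particle with label $j$ at $y'$ contribute $\phi_{ij}(y-y')$ to the energy of the
target $y$ of a particle with label $i$. Here $\phi_{ji}(x)=\phi_{ij}(-x)$ and
\begin{gather*}
\phi_{0i}=\psi_i\quad(1\leq i\leq N),\qquad
\phi_{i,N+1}=\infty\cdot\one_{\R^d\setminus D^i}\quad(0\leq i\leq N),\\
\phi_{N+1,N+2}\equiv\infty,\qquad\phi_{ii}=\infty\cdot\one_{\R^d\setminus B_R}
\quad(0\leq i\leq N+2).
\end{gather*}
The remaining $\phi_{ij}$ vanish. The two added particles never move. The
action of $\phi_{ii}$ on the jumping particle itself removes the proposals with
$|z|\geq R$, whereas $\phi_{00}$ does not couple different walkers as
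$D^0\subset B_{R/2}$. So the walkers and guards follow the guarded dynamics
shifted by $\zeta$.

Next we encode the labels by positions. Fix $J\in\mathds N$, a large $K$ and a
unit vector $\mathbf e$, and consider the points $5K(3^n-1)\mathbf e$,
$0\leq n\leq(N+2)J$. Assign the origin to label $0$, and $J$ of the other points
to each label $i\geq1$. The differences $p-p'$ of distinct points are at distance
at least $5K$ from each other and from the origin. Hence, we may set
\[
\phi(x)=\min\{\phi_{00}(x),K\},\qquad\phi(p-p'+x)=\min\{\phi_{ij}(x),K\},
\qquad x\in B_{2K},
\]
whenever $p$ and $p'$ have labels $i\neq j$, and $\phi=0$ elsewhere. This $\phi$ is
even, bounded and compactly supported.

Shift each particle with label $i\geq1$ by one of its $J$ points, chosen
uniformly and independently. Let $\mu_0$ be the law of the resulting
configuration. The shifts divide the densities of these particles by $J$. So,
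for large $J$, particle $N+1$ has density at most $C$, and so do the other
shifted particles conditionally on $\zeta$. Given $\zeta$, different labels are
independent, and they occupy disjoint regions. Therefore,
$\varkappa(\mu_0)\leq C$.

Let $\mathcal E_K$ be the event that all marks up to time $t$ exceed $e^{-K}$ and
that all the sets $x+\Sigma_t$, taken before the last shifts, lie in $B_K$. On
$\mathcal E_K$, the Kawasaki process with potential $\phi$ makes the same decisions
as the labeled system. If $n_t$ is the number of walkers in $H$ in the guarded
system, then (\ref{fact}) gives
\[
\EE[n_t;\mathcal E_K]\leq\varkappa(\mu_t)|H+B_\rho|\leq C\omega(t,C)|H+B_\rho|.
\]
The probability of $\mathcal E_K$ tends to one as $K\to\infty$. It remains to let
$K\to\infty$ and then $\rho\to0$.
\end{proof}

\subsection{Cells and channels}

The set blocked by a guard moves together with the guard. To keep this set
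harmless while the guard travels, we remove thin slabs from the domain of the
walkers.

Let $r\mathbf e$, $|\mathbf e|=1$, be a point of maximal norm in the support of the
measure $a_R(z)dz$. Let $\Theta$ be the part of this support where
$z\cdot\mathbf e>3r/4$, so that $\int_\Theta a_R>0$. For $\epsilon\in(0,1/8)$ and
$\ell\in(0,1)$, set
\[
\Xi_i=\{x:{\rm dist}(x\cdot\mathbf e-\ell/2,\ell\mathds Z)\leq i\epsilon\ell\},
\qquad i=1,2.
\]
As $\ell\to0$, the integrals $\int_\Theta a_R(z)\one_{\Xi_1}(x\pm z)dz$ tend to
$2\epsilon\int_\Theta a_R$ uniformly in $x$. To see this, approximate
$a_R\one_\Theta$ in $L^1$ by continuous compactly supported functions. So we can
fix $\ell$ such that
\begin{equation}\label{hit}
\forall x\in\R^d\quad\exists z,z'\in\Theta:\qquad x+z\in\Xi_1,\quad x-z'\in\Xi_1.
\end{equation}
Take any $\delta>0$ with $\sqrt d\,\delta<\min\{\epsilon\ell,r\}$. By \emph{cells} we
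mean the closed coordinate cubes of side $(1-\epsilon)\delta$ that are centered at
points of $\delta\mathds Z^d$ and contained in $B_{R/2}\setminus\Xi_2$. One of them is
centered at the origin. Let $\cQ(\varrho)$ be the union of the cells contained in
$B_\varrho$, and let $\cQ=\cQ(R/2)$. For fixed $R$ and $\varrho\leq R/2$, we have
$|B_\varrho\setminus\cQ(\varrho)|\to0$ as $\epsilon\to0$.

\begin{lemma}\label{chlm}
Let $Q_1,\dots,Q_n$ be distinct cells, let $\Lambda\geq4R/r$ be an integer, and put
$j_m=(2m-1)\Lambda$. There exist disjoint balls $D_0,\dots,D_{2n\Lambda}$ and a Borel
set $S$ with the following properties.
\begin{itemize}
\item[(i)] For every $y\in D_j$, the rate $\int_{D_l}a_R(y'-y)dy'$ is positive if
$|j-l|=1$, and is zero if $|j-l|\geq2$.
\item[(ii)] For $x\in\cQ$ and $y\in D_j$, one has $x-y\in S$ if and only if
$x\in Q_m$ and $j=j_m$ for some $m$.
\end{itemize}
\end{lemma}
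We call the union of these balls a \emph{channel}, and $D_{j_m}$ the \emph{gate}
of $Q_m$.
\begin{proof}
Let $x_m$ be the center of $Q_m$. By (\ref{hit}), we can choose
$z_1,\dots,z_{2n\Lambda}\in\Theta$ such that the sums $y_j=z_1+\dots+z_j$, $y_0=0$,
satisfy
\[
x_m+y_j-y_{j_m}\in\Xi_1\qquad\text{for }0<|j-j_m|\leq\Lambda.
\]
Indeed, the conditions with different $m$ involve disjoint blocks of the $z_j$,
and in each block we choose them one by one, going forward and backward from
$j_m$. Set
\[
\rho=\epsilon\delta/4,\qquad D_j=B_\rho(y_j),\qquad
S=\bigcup_{m=1}^n(Q_m+B_\rho-y_{j_m}).
\]
For $y\in D_j$, the open set $D_{j\pm1}-y$ contains $y_{j\pm1}-y_j$, which is in the
support of $a_R(z)dz$. If $|j-l|\geq2$, then the distance between $D_j$ and $D_l$ is
at least $3r/2-2\rho>r$. This proves (i).

For $y\in D_j$, the set $y+S$ is the union of the sets
$S_m=Q_m+B_\rho+y-y_{j_m}$. If $j=j_m$, then $S_m$ contains $Q_m$. It meets no other
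cell, since the cells are at least $4\rho$ apart. If $j\neq j_m$, we use that $S_m$
lies within distance $\sqrt d\,\delta$ of $x_m+y_j-y_{j_m}$. For
$|j-j_m|\leq\Lambda$, this gives $S_m\subset\Xi_2$. For $|j-j_m|>\Lambda$, we have
$|y_j-y_{j_m}|\geq3R$, and so $S_m$ is outside $B_{R/2}$. In both cases $S_m$ misses
$\cQ$, which proves (ii).
\end{proof}

\subsection{Ratchets}\label{SSr}

Let $u$ be a bounded Borel function on $\R^d$ whose level sets are Lebesgue null.
Write $A^u$ for $A_w$ with $w(x,y)=\one_{\{u(y)>u(x)\}}$, and set
\[
h_t^u=\int_0^te^{sA^u}a\,ds,\qquad\omega_*(t)=1+\sup_u\|h^u_t\|_1.
\]
The function $\omega_*$ is nondecreasing.

\begin{lemma}\label{ratlm}
$\omega_*(t)\leq\omega(t)$ for all $t\geq0$.
\end{lemma}
\begin{proof}
List all the cells in some order as $Q_1,\dots,Q_n=:H$. Let $w(x,y)=1$ if
$x\in Q_m$ and $y\in Q_l$ with $l\geq m$, and let $w(x,y)=0$ otherwise. We first
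show that
\begin{equation}\label{cell}
\|e^{tA_w}\one_H\|_1\leq\omega(t)|H|.
\end{equation}
Take a single walker, uniformly distributed in $D^0=\cQ$. Its state has type
$C=1/|\cQ|$. Take $M$ guards that live in the channel of Lemma \ref{chlm} and start
uniformly in $D_0$, and let $\psi_i=\infty\cdot\one_S$. By (ii), the walker can enter a
cell exactly when the gate of that cell is empty. A guard can enter any ball of
the channel except for the gate of the walker's cell.

Let $X$ be the walk that uses the walker's initial point and proposals, and
decides according to $w$. Let the guards move as if the walker were $X$. Given
the walker's initial point and proposals, the guards are then independent and
identically distributed. The index of the cell of $X$ never decreases, and by
(i) the guards cannot skip a ball. Hence, while $X\in Q_m$, the gates of all $Q_l$
with $l\geq m$ are empty.

Now let $s$ be a proposal time of the walker, with $X_{s-}\in Q_m$. Then $X$ has been
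in $Q_m$ for a positive time. So, by (i), for each $l<m$ a given guard is in the gate
of $Q_l$ at time $s$ with positive conditional probability. There are finitely many
such $s\leq t$ and $l$. Thus, with probability tending to one as $M\to\infty$, all
these gates are occupied at all these times. On this event, $X$ and the guards
form the trajectory of the guarded system up to time $t$. Since $X_t\in H$ with
probability $C\|e^{tA_w}\one_H\|_1$, Lemma \ref{emblm} gives (\ref{cell}).

Given $u$, take a sequence of cell systems with $R\to\infty$, $\delta\to0$ and
$|B_{R/2}\setminus\cQ|\to0$. Order the cells by nondecreasing mean value of $u$, and
then move the cell at the origin to the last place. The mean values converge to
$u$ locally in measure, and $u(x)\neq u(y)$ for almost all pairs $(x,y)$. Therefore,
$w(x,y)\to\one_{\{u(y)>u(x)\}}$ locally in measure. By dominated convergence,
$A_w\to A^u$ strongly in $L^1$. As these operators are uniformly bounded, also
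$e^{sA_w}\to e^{sA^u}$ strongly. Furthermore,
\[
f_H:=|H|^{-1}A_w\one_H=|H|^{-1}\one_{\cQ\setminus H}\,(a*\one_H)\to a
\quad\text{in }L^1,
\]
and $f_H\geq0$. Hence,
\[
|H|^{-1}\|e^{tA_w}\one_H\|_1=1+\Big\|\int_0^te^{sA_w}f_Hds\Big\|_1\to1+\|h_t^u\|_1,
\]
and the lemma follows from (\ref{cell}).
\end{proof}

The optimal control at a fixed time need not be a ratchet, because the order of
the values of $h_t$ may change with $t$. This difficulty disappears for a
discounted problem. For $\sigma>0$, let $q_\sigma$ be the increasing limit of
\[
q^0=0,\qquad q^{n+1}=(a+\cM q^n)/(\alpha+\sigma).
\]

\begin{lemma}\label{qlm}
One has $q_\sigma\in L^1$, $\sigma q_\sigma=a+\cH q_\sigma$, and, for all $t\geq0$,
\begin{equation}\label{Lap}
e^{-\sigma t}g(t)\leq1+\|q_\sigma\|_1\leq\sigma\int_0^\infty e^{-\sigma s}\omega_*(s)ds.
\end{equation}
\end{lemma}
\begin{proof}
Since $g$ is subexponential, $\hat h=\sigma\int_0^\infty e^{-\sigma s}h_sds$ is in $L^1$.
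By (\ref{h}) and Jensen's inequality, $\sigma\hat h\geq a+\cH\hat h$. Thus,
$q^n\leq\hat h$ for all $n$, and $q=q_\sigma$ is an integrable solution of the stated
equation. The function $\bar h_t=e^{\sigma t}q$ satisfies
$\partial_t\bar h\geq a+\cH\bar h$. Lemma \ref{complm} then gives $h_t\leq e^{\sigma t}q$,
and hence the first inequality.

Let $u(x)$ be the standard Gaussian measure of the set of those $y$ for which
$(q(y),|y|)$ lexicographically precedes $(q(x),|x|)$. Ties in this order are null, so
the level sets of $u$ are null. Also, $q(y)>q(x)$ implies $u(y)\geq u(x)$. Therefore,
$\cH q=A^uq$, that is, $(\sigma-A^u)q=a$. By (\ref{Aw}), the norm of $e^{sA^u}$ is
subexponential, and so
\[
q=\int_0^\infty e^{-\sigma s}e^{sA^u}a\,ds=\sigma\int_0^\infty e^{-\sigma s}h_s^uds.
\]
This gives the second inequality.
\end{proof}

\begin{lemma}\label{aslm}
If $a$ is regular, then
$\liminf_{\sigma\to0}\sigma^{d+1}\|q_\sigma\|_1\geq(d+1)!\,c_a$.
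\end{lemma}
\begin{proof}
We may assume that $a\leq\|a\|_\infty$ everywhere. By induction, the same bound holds
for $\sigma q^n$. Thus, $p=\sigma q_\sigma$ satisfies, at every point,
\[
a\leq p\leq\|a\|_\infty,\qquad\cH p=\sigma(p-a)\leq\sigma\|a\|_\infty.
\]
By telescoping, it follows that
\[
\int a^{*n}(y-x)(p(y)-p(x))_+dy\leq n\alpha^{n-1}\sigma\|a\|_\infty.
\]
Fix $0<b<b'<\|a\|_\infty$ and a bounded set of positive measure on which $a\geq b'$.
Restrict the integral to this set and use (\ref{irr}). We obtain that, for each $K$,
\begin{equation}\label{pb}
p\geq b\quad\text{on }B_K\quad\text{if $\sigma$ is small enough.}
\end{equation}

The body $Z$ is symmetric and has nonempty interior. Let $\mathsf n$ be a norm that is
$C^1$ away from the origin and whose closed unit ball $Z'$ lies in the interior of $Z$.
Then $\inf_{x\neq0}\chi(-\nabla\mathsf n(x))>1$. By dominated convergence and
(\ref{reg}),
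\[
\int a(z)(\mathsf n(x)-\mathsf n(x+z))_+dz-\chi(-\nabla\mathsf n(x))\to0,
\qquad|x|\to\infty.
\]
So the last integral is at least $1$ outside some ball $B_K$. As $e^s-1\geq s$, the
function $f=be^{-\sigma\mathsf n}$ satisfies $\cH f\geq\sigma f$ outside $B_K$, for all
$\sigma>0$.

Let $m=\sup(f-p)_+$. For small $\sigma$, we have $f\leq p$ on $B_K$ by (\ref{pb}). Outside
$B_K$,
\[
(\alpha+\sigma)(f-p)\leq\cM f-\cM p\leq\alpha m.
\]
Hence, $m=0$, and $\sigma\|q_\sigma\|_1\geq\|f\|_1=b\,d!\,|Z'|\sigma^{-d}$. Now let
$b\to\|a\|_\infty$ and $|Z'|\to|Z|$.
\end{proof}

\subsection{Deadlines}

The ratchet serves a single walker, whose state has a small type. To reach a
prescribed type, we need a mechanism that serves many walkers at once.

\begin{lemma}\label{deadlm}
Assign a number $s_Q>0$ to each cell $Q$. Let particles start from the Poisson state of
density $C$ on $\cQ$ and move independently, accepting a proposal at time $s$ if and only
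if it leads to a cell $Q$ with $s<s_Q$. Then their expected number in a cell $H$ at time
$t$ is at most $C\omega(t,C)|H|$.
\end{lemma}
\begin{proof}
For each cell $Q$, apply Lemma \ref{chlm} with $n=1$ and $Q_1=Q$, and denote the resulting
set $S$ by $S_Q$. Consider a guard in this channel that starts uniformly in $D_0$ and
ignores the walkers. Let $p_Q(s)$ be the probability that it is in the gate at time $s$.
It needs at least $\Lambda$ jumps to get there, and hence
\[
e^{\alpha s}p_Q(s)=\sum_{n\geq\Lambda}b_ns^n,\qquad b_n\geq0,\quad b_\Lambda>0.
\]
So, as $\Lambda\to\infty$, the ratio $U_Q(s)=p_Q(s)/p_Q(s_Q)$ tends to $0$ for $s<s_Q$ and to
$\infty$ for $s>s_Q$.

Fix $\Lambda$. For each $Q$, put $M$ guards into its channel, with
$\psi_i=(Mp_Q(s_Q))^{-1}\one_{S_Q}$. Let the walkers start from the given Poisson state,
and condition on their number $n$, their initial points and their proposals. A guard can
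deviate from the motion that ignores the walkers only if one of its marks is at least
$\exp(-n/(Mp_Q(s_Q)))$. Up to time $t$, this has probability $O(1/M)$. Thus, the deviating
guards change the energy by an amount whose expectation is $O(1/M)$.

By (ii) and the law of large numbers, at each proposal time $s\leq t$ of the walkers the
energy on $Q$ tends to $U_Q(s)$ in probability as $M\to\infty$. So, with probability
tending to one, the walkers accept a proposal into $Q$ exactly when $v<e^{-U_Q(s)}$. We
apply Lemma \ref{emblm}, and let $M\to\infty$ and then $\Lambda\to\infty$, using Fatou's lemma.
\end{proof}

\subsection{Completing the proof}

By Lemma \ref{ratlm} and Theorem \ref{1tm}, $\omega_*\leq\omega\leq g$.

\vskip.1cm\noindent{\it Claim (a).} Let $\mathcal C$ be the closed cone of nonnegative
radially nonincreasing elements of $L^1$. For a ball $B=B_\varrho$, the function
$\cM\one_B$ equals $\alpha$ on $B$, and equals $a*\one_B\leq\alpha$ outside. Since
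$a*\one_B\in\mathcal C$, also $\cM\one_B\in\mathcal C$. For $f\in\mathcal C$, we have
$\cM f=\int_0^\infty\cM\one_{\{f>s\}}ds$, and so $\cM$ preserves $\mathcal C$. Then the
Picard iterations of (\ref{hint}) give $h_t\in\mathcal C$. For $u(x)=e^{-|x|}$, this implies
$\cH h_t=A^uh_t$. Hence, $h_t=h^u_t$ and $g\leq\omega_*$.

\vskip.1cm\noindent{\it Claim (b).} Lemmas \ref{qlm} and \ref{aslm}, together with
$\omega_*(t)\leq g(t)\leq(c_a+o(1))t^{d+1}$, yield
\[
\sigma\int_0^\infty e^{-\sigma s}\omega_*(s)ds\sim(d+1)!\,c_a\sigma^{-d-1},\qquad\sigma\to0.
\]
As $\omega_*$ is monotone, Karamata's Tauberian theorem \cite[Section XIII.5]{F} gives
$\omega_*(t)\sim c_at^{d+1}$. The same then holds for $\omega$ and $g$.

\vskip.1cm\noindent{\it Claim (c).} If $\omega(s)\leq c(1+s)^p$, then (\ref{Lap}) with
$\sigma=1/(1+t)$ gives $g(t)=O(t^p)$. The converse follows from $\omega\leq g$.

\vskip.1cm\noindent{\it Claim (d).} Choose $K>2\kappa>0$ such that, for every unit vector
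$\mathbf e$, the integral of $a$ over $\{|z|<K,\ z\cdot\mathbf e<-2\kappa\}$ is at least
$\alpha/4$. If $|x|\geq K^2/(2\kappa)$ and $\mathbf e=x/|x|$, then each $z$ in this set satisfies
$|x+z|<|x|-\kappa$. With $\varrho=K+K^2/(2\kappa)$, we thus have
\[
\int_{B_{\varrho'}}a(y-x)dy\geq\alpha/4\qquad\text{for }\varrho'\geq\varrho,
\quad|x|\leq\varrho'+\kappa.
\]
For large $t$, set
\[
\theta=8\alpha^{-1}\log t,\quad J=\lfloor t/(2\theta)\rfloor-1,\quad
\varrho_j=\varrho+(J-j)\kappa,\quad R=2\varrho_0.
\]
Take the cells so fine that $|\cQ|\geq|B_{\varrho_0}|/2$, that $t\,(a*\one_Q)\leq1$ for each cell
$Q$, and that
\begin{equation}\label{in}
\int_{\cQ(\varrho_j)}a(y-x)dy\geq\alpha/8\qquad\text{for }|x|\leq\varrho_j+\kappa,
\quad0\leq j\leq J.
\end{equation}
Select a cell $H\subset B_\varrho$ and set $s_H=t$. For the other cells, set
$s_Q=(j+1)\theta$, where $j\leq J$ is the largest index with $Q\subset B_{\varrho_j}$. Consider
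the particles of Lemma \ref{deadlm}.

During $(j\theta,(j+1)\theta)$, the accessible set is $\cQ(\varrho_j)$. By (\ref{in}), a particle
that is in $\cQ(\varrho_{j-1})$ at time $j\theta$ is in $\cQ(\varrho_j)$ at time $(j+1)\theta$ with
probability at least $1-e^{-\alpha\theta/8}=1-1/t$. So the expected number of particles in
$\cQ(\varrho)$ at time $(J+1)\theta\leq t/2$ is at least
\[
C|\cQ|(1-J/t)\geq C|B_{\varrho_0}|/4 .
\]
Their law at this time does not depend on $H$.

Afterwards, only $H$ is accessible. A particle at $x$ ends up in $H$ with probability at
least $1-\exp(-\frac t2(a*\one_H)(x))\geq\frac t4(a*\one_H)(x)$. We sum over all cells
$H\subset B_\varrho$, and use (\ref{in}) with $j=J$ and Lemma \ref{deadlm}. This gives
\[
C\omega(t,C)|B_\varrho|\geq\frac{\alpha t}{32}\cdot\frac{C|B_{\varrho_0}|}4.
\]
Since $\varrho_0\geq ct/\log t$, the claim follows.

\vskip.1cm\noindent{\it Claim (e).} We first show that, for fixed $\alpha$ and $t$, the
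supremum of $g(t)$ over all kernels is $e^{\alpha t}$. Let $z_i=3^i\mathbf e$, $i=1,\dots,n$, with
$|\mathbf e|=1$. Let $a$ have mass $\alpha$, spread uniformly over the $2n$ balls
$B_\epsilon(\pm z_i)$, where $n\epsilon<1$. The unit balls around the points
$z_\nu=\sum_i\nu_iz_i$, $\nu\in\{-1,0,1\}^n$, are disjoint. At $x\in B_1(z_\nu)$, let $w$ accept
exactly the displacements lying in the balls $B_\epsilon(-\nu_iz_i)$ with $\nu_i\neq0$. For a walk
started in $B_{1-n\epsilon}(z_\nu)$, the nonzero digits of $\nu$ are then erased independently,
each at rate $\alpha/(2n)$. By (\ref{Aw}) with $f=\one_{B_1}$,
\[
g(t)\geq(1-n\epsilon)^d\big(1+2(1-e^{-\alpha t/(2n)})\big)^n.
\]
The right-hand side tends to $e^{\alpha t}$ as $\epsilon\to0$ and then $n\to\infty$.

The function $F_1(t)=\inf_{\sigma>0}\sigma e^{\sigma t}\int_0^\infty e^{-\sigma s}F(s)ds$ satisfies
$\log F_1(t)=o(t)$. So there are $t_j$ with $2jF_1(t_j)\leq\exp(2^{-j}t_j)$. Choose a kernel
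$a_j$ of mass $2^{-j}$ whose growth factor at $t_j$ is at least $jF_1(t_j)$, and set
$a=\sum_{j\geq1}a_j$. By Lemma \ref{complm}, $g$ increases with the kernel. Hence,
$g(t_j)\geq jF_1(t_j)$ for all $j$. If $\omega/F$ were bounded, then so would be $g/F_1$, by
(\ref{Lap}). As $\omega$ is locally bounded, the claim follows. \hfill$\square$

\begin{remark}
Let $d=1$ and $a=\frac\alpha2\one_{[-1,1]}$. From (\ref{h}) and (\ref{hint}) one gets
$ta\leq h_t\leq t\|a\|_\infty$. As $h_t\in\mathcal C$, the sets $\{h_t>s\}$, $0<s<\alpha t/2$, are
intervals of length at least $2$. Hence,
$\|\cH h_t\|_1=\frac{\alpha t}2\int|z|a(z)dz=\alpha^2t/4$, which together with (a) gives
(\ref{example}).
\end{remark}

\section{The Proof of Theorem \ref{3tm}}

We use a rare initial configuration that forms a cage with a small hole. Its
probability does not depend on the order $n$ of the correlation function, and so it
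disappears when we take the $n$-th root.

Fix $t>0$, small numbers $0<\delta<\epsilon$, and $m\in\mathds N$. Let $x_1,\dots,x_{2d}$ be the
points at distance $b-\epsilon$ from the origin on the coordinate axes. Set
\[
H^\pm=\{y:|y-x_i|\leq b\pm\delta\text{ for all }i\},\qquad
\phi_*(y)=\max_i\min_{|x-x_i|\leq\delta}\phi(y-x).
\]
Then $H^-\subset H^+\subset B_{\epsilon'}$ with $\epsilon'=3\sqrt d\,\epsilon$, and $\phi_*>0$ outside $H^+$.
Let $U=B_{b-2\epsilon'}$. For small $\epsilon$, we have $H^+\subset U\cap B_1$. The balls
$B_\delta(x_i)$ and $U$ are disjoint, and particles located in them contribute no energy
on $H^-$.

Call a particle started at $x\in U$ \emph{good} if its proposals up to time $t$ satisfy
the following two conditions.
\begin{itemize}
\item[(i)] Each mark exceeds $e^{-m\phi_*(y)}$ for all $y\in(x+\Sigma_t)\setminus H^+$.
\item[(ii)] Either $x\in H^+$, or some proposal has $x+z\in H^-$ and $v<e^{-\delta}$.
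\end{itemize}
Let $I$ be the integral over $x\in U$ of the probability of being good.

Consider the finite system started from $\pi_C$ restricted to a large ball, and let $R>b$
be smaller than the radius of this ball. Up to time $t$, the energy created on $B_1$ by
the particles that start outside $B_R$ is at most
$\sum_x\max_{y\in\Sigma_t}\bar\phi(x+y)$, where each particle $x$ has its own $\Sigma_t$. The
expectation of this sum is at most $C\int_{|x|\geq R}W_t\bar\phi$, see (\ref{W}). As
$W_t\bar\phi\in L^1$, we can fix $R$ such that the sum is at most $\delta$ with probability at
least $1/2$, whatever the large ball is.

Intersect this event with the following independent one. Initially, $B_R$ contains
$m$ particles in each $B_\delta(x_i)$, $n$ good particles in $U$, and nothing else; and the
particles in the balls $B_\delta(x_i)$ get no proposals up to time $t$. The intersection has
probability at least $c(CI)^n/n!$, where $c>0$ depends neither on $n$ nor on the large ball.

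On this intersection, the good particles can jump only into $H^+$, by (i). Hence, the
energy on $H^-$ stays at most $\delta$. Then (ii) ensures that all $n$ good particles are in
$H^+$ at time $t$. By (\ref{fact}) and (\ref{lim}),
\[
(\varkappa(\mu_t)|H^+|)^n\geq\int_{(H^+)^n}k_t^{(n)}\geq c(CI)^n,\qquad n\in\mathds N.
\]
Letting $n\to\infty$, we get $\varkappa(\mu_t)\geq CI/|H^+|$.

As $m\to\infty$, the probability of (i) tends to one. As $\delta\to0$, both $H^\pm$ converge in
measure to $H=\{y:|y-x_i|\leq b\text{ for all }i\}$. Therefore,
\[
\varkappa(\mu_t)\geq C\Big(1+\frac1{|H|}\int_{U\setminus H}
\big(1-e^{-t(a*\one_H)(x)}\big)dx\Big).
\]
Finally, as $\epsilon\to0$, we have $\sup(a*\one_H)\to0$ and $|H|^{-1}a*\one_H\to a$ in $L^1$. So the
right-hand side tends to $C(1+t\int_{B_b}a)$. \hfill$\square$

\end{document}
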